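# Weighted Tests Attain the Best Guaranteed Power under Arbitrary Correlation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prior information in a genome scan is commonly expressed by weighting the $p$-values. The known optimal weights are optimal only among weighted Bonferroni tests, which ignore correlation. We show that no other kind of procedure can guarantee more. For any correlation matrix, and any procedure that controls the familywise rate of sign errors, there is a random choice among single-step weighted tests that has asymptotically the same level and matches the guaranteed power of the procedure at every marker and every effect size of larger order than $\log\log m$, where $m$ is the number of tests. The same holds for ordinary familywise error unless the correlation matrix is extremely ill-conditioned. We deduce the optimal guaranteed power over all procedures, a formula for the value of prior information, and a bound on the cost of a wrong prior that holds for every correlation structure.

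## 1. Introduction

A genome-wide association study tests a very large number $m$ of markers, and the Bonferroni correction requires a $z$-score of about $\sqrt{2\log m}$ for a discovery. Two kinds of information might lower this bar. Some markers are more plausible than others, and the test statistics are correlated through linkage disequilibrium.

Weighting addresses the first kind. The idea appears in Holm (1979) and was extended to false discovery rates by Genovese, Roeder and Wasserman (2006). Optimal Bonferroni weights were derived by Spjøtvoll (1972), Rubin, Dudoit and van der Laan (2006) and Roeder and Wasserman (2009), who also showed that power is insensitive to errors in the weights. Dobriban et al. (2015) allow uncertain effect sizes, and Eskin (2008) optimizes marker-specific thresholds numerically in the presence of linkage disequilibrium. In all of this work the form of the test is fixed in advance.

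Many procedures have a different form. They may be stepwise, learn weights from the data (Ignatiadis et al., 2016), or use the correlation to reduce noise (Sun and Cai, 2009; Hall and Jin, 2010). Optimality theory that covers such competitors is limited. Lehmann, Romano and Shaffer (2005) prove maximin results among monotone procedures, and Li and Dong (2026) treat monotone procedures for two correlated statistics. Rosset et al. (2022) characterize optimal procedures by linear programming, and Fromont, Lerasle and Reynaud-Bouret (2016) study minimax separation rates. Closest to our setting, Meinshausen, Maathuis and Bühlmann (2011) prove that the Westfall–Young method is asymptotically optimal under block dependence. Their benchmark is the best single-step test with one common threshold.

This leaves three questions. Is weighting the right way to use prior information? How much can be gained when the tests are correlated? How much is lost when the prior is wrong?

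We answer them for arbitrary Gaussian correlation. Our criterion is *guaranteed power*, the chance of detecting a given effect at a given marker whatever the other means are. This is the kind of power that a weighted test provides. Section 3 shows that mixtures of weighted tests form an asymptotically complete class for this criterion. The competitor may know the correlation matrix, need not be monotone, and may even be allowed many errors. Section 4 identifies the optimal weights through an optimal transport problem and bounds the cost of a wrong prior by the square root of a Kullback–Leibler divergence. Section 5 gives examples, including some that mark the limits of the result. Proofs are in the Appendix.

## 2. Background

### 2.1 Multiple Testing

We observe $T=\theta+Z$, where $\theta\in\mathbb R^m$ is unknown, $m\ge2$, and $Z\sim N(0,\Sigma)$ for a correlation matrix $\Sigma$. Write $\phi$ and $\Phi$ for the standard normal density and distribution function, $\overline\Phi=1-\Phi$ and $z_\beta=\overline\Phi^{-1}(\beta)$.

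A *procedure* is a measurable, possibly randomized, rule that returns $d\in\{-1,0,1\}^m$. If $d_j\ne0$, the hypothesis $\theta_j=0$ is rejected and $d_j$ is the reported direction of the effect. The rule may depend on $\Sigma$ and on any external information. For an integer $k\ge1$, we consider two requirements at level $\alpha$.

* **(F)** For every $\theta$, the probability that at least $k$ indices have $d_j\neq0$ and $\theta_j=0$ is at most $\alpha$.
* **(S)** For every $\theta$, the probability that at least $k$ indices have $d_j\ne0$ and $d_j\theta_j\le0$ is at most $\alpha$.

With $k=1$, (F) is strong control of familywise error, and (S) also counts wrong signs as errors. Larger $k$ weakens both. We set

$$\lambda=1\ \text{ under (S)},\qquad \lambda=\lambda_{\min}(\Sigma)\ \text{ under (F)}.$$

Under (F) we assume $\lambda>0$. Under (S), $\Sigma$ may be singular.

The *guaranteed power* at marker $j$ and effect size $\xi>0$ is

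$$\pi_j(\xi)=\inf_{\theta:\,|\theta_j|=\xi}\mathbb P_\theta(d_j=\operatorname{sgn}\theta_j).$$

Javanmard and Montanari (2014) use a similar criterion for individual tests. A procedure that reports no directions can be given the signs of the $T_j$, which changes its power by at most $\overline\Phi(\xi)$.

### 2.2 Weighted Multiple Testing

The *weighted test* with cutoffs $c\in[0,\infty]^m$ sets $d_j=\operatorname{sgn}(T_j)\,I(|T_j|>c_j)$. Equivalently, it rejects when the two-sided $p$-value is below $\alpha w_j/m$, where $w_j=2m\overline\Phi(c_j)/\alpha$. Define its *level* as

$$q(c)=\mathbb P(|Z_j|>c_j\text{ for some }j).$$

An error at $j$ forces $|Z_j|>c_j$. Hence the test satisfies (S) and (F), with $k=1$, at level $q(c)$. Its guaranteed power is $\Phi(\xi-c_j)$.

The usual requirement that the weights average at most one is sufficient for $q(c)\le\alpha$, but under correlation it can be far from necessary. A *lottery* draws the cutoffs at random, independently of the data. Its level and power are the corresponding averages.

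## 3. Power and Optimality

Our main result says that every procedure can be replaced by a lottery over weighted tests.

**Theorem 3.1.** *There is a universal constant $A$ with the following property. Let $0<\varepsilon\le1/4$ and*

$$L=\frac{A}{\varepsilon^{2}}\log\frac{k\log m}{\varepsilon\lambda}.$$

*For every $\Sigma$ and every procedure satisfying (S) or (F) at level $\alpha$, there are cutoff vectors $c^1\le\dots\le c^n$ such that*

$$\frac1n\sum_{l=1}^n q(c^l)\le\alpha+\varepsilon \tag{1}$$

*and, for all $j$ and all $\xi\ge L$,*

$$\frac1n\sum_{l=1}^n\Phi(\xi-c^l_j)\ \ge\ \pi_j(\xi)-\varepsilon. \tag{2}$$

One lottery matches all $m$ power curves at once, with no shift in the effect size. Discarding all its rejections with probability $\varepsilon/(\alpha+\varepsilon)$ restores level $\alpha$, at a further cost of at most $\varepsilon/\alpha$ in power.

The bound $L$ is of order $\log\log m$ when $k$, $\lambda$ and $\varepsilon$ are fixed, whereas the Bonferroni cutoff is of order $\sqrt{\log m}$. For effects of the latter size we may let $\varepsilon\to0$, provided that $\log(k/\lambda)=o(\sqrt{\log m})$.

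The proof gives $\theta$ a diffuse Gaussian prior under which the noise is almost independent of the data. The cutoffs are read off from the chance that the procedure rejects at $j$ given $T_j$ alone. The main difficulty is that only a small fraction of the markers have statistics near their cutoffs, and the procedure can treat those markers as it pleases. Lemma A.2 shows that, for every $\Sigma$, a sparse random set of markers already carries nearly all the risk of error.

The randomization can be removed at a small price.

**Corollary 3.2.** *In Theorem 3.1, for each $\delta\in(0,1)$ there is a single cutoff vector $c$ with $q(c)\le(\alpha+\varepsilon)/\delta$ and $\Phi(\xi-c_j)\ge\pi_j(\xi)-\delta-\varepsilon$ for all $j$ and all $\xi\ge L$.*

Now suppose that marker $j$ has prior probability $\mu_j>0$, with $\sum_j\mu_j=1$, and anticipated effect size $\xi_j$. Define the *oracle power*

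$$\Pi^*=\sup\sum_j\mu_j\pi_j(\xi_j),$$

where the supremum is over all procedures satisfying (S), or over all procedures satisfying (F), at level $\alpha$. For weighted tests, put

$$\Pi(a)=\sup\Big\{\sum_j\mu_j\Phi(\xi_j-c_j):q(c)\le a\Big\},\qquad 0\le a\le1,$$

and let $\overline\Pi$ be the least concave majorant of $\Pi$.

**Theorem 3.3.** *If $\min_j\xi_j\ge L$, then*

$$\overline\Pi(\alpha)\le\Pi^*\le\overline\Pi(\alpha)+2\varepsilon/\alpha.$$

The search over all procedures thus reduces to a search over cutoffs. Suppose that no two markers are perfectly correlated. Then $\partial q/\partial c_j=-2\phi(c_j)g_j(c)$, where

$$g_j(c)=\mathbb P(|Z_i|\le c_i\text{ for all }i\ne j\mid Z_j=c_j).$$

By Lagrange's condition, the finite coordinates of a maximizer in $\Pi(a)$, $0<a<1$, satisfy

$$c_j=\frac{\xi_j}2+\frac{\kappa-\log\mu_j+\log g_j(c)}{\xi_j}$$

for a constant $\kappa$. The classical Bonferroni cutoffs are obtained by replacing $g_j$ with 1. A marker earns a lower cutoff when its false positives tend to occur together with others.

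When correlation has short range, the classical weights are already optimal, apart from the trivial option of rejecting everything with probability $\alpha$. Let $\Pi_{\rm Bonf}$ be the largest value of $\sum_j\mu_j\Phi(\xi_j-c_j)$ subject to $\sum_j2\overline\Phi(c_j)\le\alpha$. This is the two-sided form of the problem solved by Roeder and Wasserman (2009).

**Theorem 3.4.** *Fix $\alpha\in(0,1)$. Consider a sequence of problems in which $\Sigma$ is block diagonal with blocks of size at most $B$, $\xi_*=\min_j\xi_j\to\infty$, and $\log(kB\lambda^{-1}\log m)=o(\xi_*)$. Then*

$$\Pi^*=\alpha+(1-\alpha)\Pi_{\rm Bonf}+o(1).$$

## 4. Choosing Weights and Robustness

When effect sizes are not specified, a natural aim is to minimize the prior average of the smallest detectable effects. Assume in this section that $|\Sigma_{ij}|<1$ for $i\neq j$. For $c\in\mathbb R^m$, let

$$M(c)=\max_j(|Z_j|-c_j),$$

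and let $J(c)$ be the maximizing index, which is almost surely unique. We call $J(c)$ the *lead marker* under the complete null. Define

$$\mathcal F(\mu)=\sup \mathbb E|Z_J|,$$

where the supremum is over all couplings of $Z$ with an index $J\sim\mu$. This functional was introduced by Fernique (1976); see van Handel (2025). The next lemma is a case of Kantorovich duality.

**Lemma 4.1.** *There are cutoffs $c^\mu$ with $\mathbb EM(c^\mu)=0$ and $J(c^\mu)\sim\mu$. They minimize the convex function*

$$\Psi(c)=\sum_j\mu_jc_j+\mathbb EM(c),$$

*and $\sum_j\mu_jc_j^\mu=\min\Psi=\mathcal F(\mu)$.*

In words, the weights are chosen so that the lead marker of a null scan is distributed according to the prior. These weights cannot be materially improved by any procedure.

**Theorem 4.2.** *Let $\alpha,\beta>0$ with $\alpha+\beta<1$, and take $\varepsilon=(1-\alpha-\beta)/4$ in the definition of $L$. There is a constant $C$, depending only on $\alpha$ and $\beta$, such that:*

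1. *The weighted test with cutoffs $c_j^\mu+\sqrt{2\log(1/\alpha)}$ has level at most $\alpha$. It has power at least $1-\beta$ at the effects $c^\mu_j+C$, whose prior average is $\mathcal F(\mu)+C$.*
2. *If a procedure satisfies (S) or (F) at level $\alpha$, and $\pi_j(\xi_j)\ge1-\beta$ with $\xi_j\ge L$ for every $j$, then $\sum_j\mu_j\xi_j\ge\mathcal F(\mu)-C$.*

Next, suppose that the weights are computed from a wrong prior $\tilde\mu$ with positive entries. Write $D(\mu\|\tilde\mu)=\sum_j\mu_j\log(\mu_j/\tilde\mu_j)$.

**Theorem 4.3.** *If $\mathbb EM(\tilde c)=0$ and $J(\tilde c)\sim\tilde\mu$, then*

$$\mathcal F(\mu)\le\sum_j\mu_j\tilde c_j\le\mathcal F(\mu)+2\sqrt{2D(\mu\|\tilde\mu)}.$$

The excess involves neither $m$ nor $\Sigma$, except through the divergence. The same inequality limits the gain from weighting. The equal cutoffs $\bar c=\mathbb E\max_j|Z_j|$ correspond to $\tilde\mu=\mu^0$, the law of the unweighted lead marker. So the gain $\bar c-\mathcal F(\mu)$ is at most $2\sqrt{2D(\mu\|\mu^0)}$.

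To guard against a very poor prior, one can use the cutoffs $\min(\tilde c_j,\bar c)+\sqrt{2\log(2/\alpha)}$. By Theorem 4.2(1) and a union bound, these have level at most $\alpha$.

## 5. Examples

### 5.1 Uneven Linkage Disequilibrium

Let half the markers be independent. Let the other half form a separate cluster with common correlation $1-1/\log m$, and take $\mu$ uniform. Bonferroni reasoning assigns equal weights, and the common cutoff is $(1+o(1))\sqrt{2\log m}$ even after exact calibration.

The expected maximum over the cluster is bounded, however, so Gaussian concentration gives $\mathcal F(\mu)=(\tfrac12+o(1))\sqrt{2\log m}$. Weighting halves the average detectable effect although the prior is flat. By Theorem 4.2, no procedure with familywise error control does better to first order.

### 5.2 Limits of the Comparison

The lottery in Theorem 3.1 is needed. Take $\Sigma=I$, $\mu$ uniform and $\xi_j=\sqrt{\log m}$. Every nonrandom weighted test of level $\alpha$ has average power tending to zero, while $\Pi^*\to\alpha$.

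The infimum over the other means is also needed. If all other effects are enormous, Holm's procedure tests the remaining marker at level $\alpha$. Stepwise and data-driven methods can therefore gain in favorable configurations. Theorem 3.1 says that these gains cannot be guaranteed.

## 6. Discussion

For guaranteed power at genome-wide effect sizes, prior information and correlation matter only through the choice of cutoffs. Any further improvement must rest on assumptions about the other means, such as sparsity, or on a weaker notion of error.

The result also has a Bayesian reading. The proof uses power only through its average, given $|\theta_j|$, under one prior $N(0,\tau^2I+\sigma^2\Sigma)$. Lotteries over weighted tests are therefore asymptotically optimal on average under a diffuse polygenic model, and not only in the worst case.

Theorem 3.1 holds for each $m$, but its constants are not optimized and it is not meant as a numerical bound. We do not know whether the dependence on $\lambda$ under (F) can be removed. The corresponding problem with power guaranteed only over sparse $\theta$ is not treated here.

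## Appendix

We use three standard facts.

* **Anderson's inequality** (Anderson, 1955). If $V$ is a centered Gaussian vector and $C$ is closed, convex and symmetric, then $\mathbb P(V+tv\in C)$ is even in $t$ and nonincreasing in $|t|$ for every vector $v$.
* **Concentration** (Ledoux, 2001). A 1-Lipschitz function of a standard normal vector exceeds its mean by $t$ or more with probability at most $e^{-t^2/2}$. The same holds in the lower tail.
* **Transport** (Talagrand, 1996). A law at Kullback–Leibler divergence $D$ from the standard normal law can be coupled to it with mean squared distance at most $2D$.

The use of Anderson's inequality after conditioning on one coordinate goes back to Šidák (1967). Wei (2026) combines it with a first-crossing argument to bound the size of the Simes test, and Lemma A.2 uses a related device. Diffuse least favorable priors are classical, and the lattice smoothing in Step 3 is familiar from Micciancio and Regev (2007).

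**Lemma A.1.** *Let $Y\sim N(0,\Sigma)$ and let $C$ be closed, convex and symmetric. The measure $E\mapsto\mathbb P(|Y_j|\in E,\ Y\in C)$ has a nonincreasing density on $(0,\infty)$. For $c,u\ge0$,*

$$\mathbb P(|Y_j|>c+u,\ Y\in C)\le e^{-cu}\,\mathbb P(|Y_j|>c,\ Y\in C).$$

*Proof.* The vector $Y-Y_j\Sigma e_j$ is centered Gaussian and independent of $Y_j$. Hence $\mathbb P(Y\in C\mid Y_j=t)$ is even, and nonincreasing for $t\ge0$. The density is this probability times $2\phi(t)$, and $\phi(t+u)\le e^{-cu}\phi(t)$ for $t\ge c$. $\square$

**Lemma A.2.** *Let $\varepsilon=1/n$ for an integer $n$, let $L_0>0$ and $K\ge1$, and let $\rho_1,\dots,\rho_m:[0,\infty)\to[0,1]$ be measurable. Divide $[L_0,\infty)$ into consecutive bins of length $\varepsilon$. For $l=1,\dots,n$, let $a^l_j$ be the left endpoint of the first bin on which $\rho_j$ averages at least $l\varepsilon$, or $\infty$ if there is none. Let $\Gamma$ contain each index independently with probability $1/K$, independently of $Y\sim N(0,\Sigma)$. Then, with an empty maximum equal to zero,*

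$$\mathbb E\max_{j\in\Gamma}\rho_j(|Y_j|)\ \ge\ \frac1n\sum_{l=1}^nq(a^l+2\varepsilon)-\varepsilon-e^{-L_0\varepsilon^2}-Ke^{-L_0\varepsilon}.$$

*Proof.* If $a=a_j^l$ is finite, let $u=u_j^l$ minimize

$$H(t)=\int_a^t\{\rho_j(y)-(l-1)\varepsilon\}\,dy,\qquad t\in[a,a+\varepsilon].$$

Otherwise put $u^l_j=\infty$. Since $H(u)\le0$, $H(a+\varepsilon)\ge\varepsilon^2$ and $H'\le1$, we have $u+\varepsilon^2\le a+\varepsilon$. Minimality gives

$$\int_u^{u+x}\rho_j\ge(l-1)\varepsilon x,\qquad 0\le x\le\varepsilon^2.$$

A nonnegative nonincreasing function $f$ on $[u,u+\varepsilon^2]$ is a mixture of indicators of intervals $[u,u+x]$. Hence

$$\int_u^{u+\varepsilon^2}\rho_jf\ \ge\ (l-1)\varepsilon\int_u^{u+\varepsilon^2}f. \tag{3}$$

Condition on $\Gamma$. Let $l^*$ be the largest $l$ such that $|Y_i|>u_i^l$ for some $i\in\Gamma$, with $l^*=0$ if there is none. When $l^*\geq1$, let $j^*$ be the smallest such $i$. For $j\in\Gamma$ and $l\ge1$,

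$$\{l^*=l,\ j^*=j\}=\{|Y_j|>u_j^l\}\cap\{Y\in C\},$$

where $C$ is the symmetric convex set defined by $|y_i|\le u_i^l$ for $i\in\Gamma$, $i<j$, and by $|y_i|\le u_i^{l'}$ for $i\in\Gamma$, $l'>l$.

By Lemma A.1, on this event $|Y_j|$ has a nonincreasing density on $(u_j^l,\infty)$, and at most a fraction $e^{-L_0\varepsilon^2}$ of its mass lies beyond $u_j^l+\varepsilon^2$. Apply (3), sum over $j$ and $l$, and average over $\Gamma$. This gives

$$\mathbb E\max_{j\in\Gamma}\rho_j(|Y_j|)\ \ge\ \varepsilon\,\mathbb El^*-\varepsilon-e^{-L_0\varepsilon^2}. \tag{4}$$

Also,

$$\varepsilon\,\mathbb El^*=\frac1n\sum_l\mathbb P(l^*\ge l)\ge\frac1n\sum_l\mathbb P(|Y_i|>u_i^l\text{ for some }i\in\Gamma). \tag{5}$$

It remains to compare $\Gamma$ with the full index set. Fix $l$, write $u_j=u^l_j$, and let $C_j$ be the event that $|Y_i|\le u_i$ for all $i\in\Gamma\setminus\{j\}$. The probability that some $j$ has $|Y_j|>u_j+\varepsilon$, while no $i\in\Gamma$ has $|Y_i|>u_i$, is at most

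$$\begin{aligned}
\sum_j\mathbb P(|Y_j|>u_j+\varepsilon,\ C_j)
&\le e^{-L_0\varepsilon}\sum_j\mathbb P(|Y_j|>u_j,\ C_j)\\
&=Ke^{-L_0\varepsilon}\sum_j\mathbb P(j\in\Gamma,\ |Y_j|>u_j,\ C_j)\ \le\ Ke^{-L_0\varepsilon}.
\end{aligned}$$

The first step is Lemma A.1 given $\Gamma$. The second holds because $\{j\in\Gamma\}$ is independent of $(Y,C_j)$. The third holds because the events in the last sum are disjoint.

Since $u^l+\varepsilon\le a^l+2\varepsilon$, the $l$th probability on the right of (5) is at least $q(a^l+2\varepsilon)-Ke^{-L_0\varepsilon}$. Substituting in (4) completes the proof. $\square$

### Proof of Theorem 3.1

It suffices to take $\varepsilon=1/n$ with $n\ge10$ and to prove (1) and (2) with $O(\varepsilon)$ in place of $\varepsilon$. All implied constants are universal. Put

$$b=\sqrt{2\log(m/\varepsilon)},\qquad h=\frac{\varepsilon\sqrt\lambda}{b},\qquad \sigma=\frac{4b}h,\qquad \tau=\frac{\sigma b}\varepsilon,$$

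$$K=\Big\lceil\frac{k\tau}{h\varepsilon^4}\Big\rceil,\qquad L_0=\frac{\log(K/\varepsilon)}{\varepsilon^2}.$$

Then $2\overline\Phi(b)\le\varepsilon/m$, and each of the three error terms in Lemma A.2 is at most $\varepsilon$. Since $K\le5kb^4/(\varepsilon^7\lambda)$, we have $L\ge L_0+\sqrt{2\log(1/\varepsilon)}$ for a suitable $A$. If $L_0\ge b$, the constant cutoff $b$ satisfies (1) and (2), so assume $L_0<b$.

Replace $d(T)$ by $S\,d(ST)$, where $S$ is an independent random sign. This preserves (S) and (F) and does not lower any $\pi_j$.

**Step 1: the prior and the cutoffs.** Let $U\sim N(0,I)$ and $W,Z\sim N(0,\Sigma)$ be independent, and put $\theta=\tau U+\sigma W$. The vectors

$$G=\frac{\sigma W+Z}{\sqrt{1+\sigma^2}},\qquad Y=\frac{\sigma Z-W}{\sqrt{1+\sigma^2}}$$

are independent $N(0,\Sigma)$, and

$$T=\tau U+\sqrt{1+\sigma^2}\,G,\qquad Z=\frac{\sigma Y+G}{\sqrt{1+\sigma^2}}. \tag{6}$$

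Thus $Y$ is independent of $(T,G,d)$. With probability at least $1-2\varepsilon$, all $|Y_j|$ and $|G_j|$ are at most $b$, and then

$$\max_j|Z_j-Y_j|\le2b/\sigma=h/2. \tag{7}$$

Let $p_0=1/(\tau\sqrt{2\pi})$. On $[-2b,2b]$, the marginal densities of $T_j$ and of $\theta_j$ both equal $p_0(1+O(\varepsilon))$.

For $t>0$, define

$$r_j(t)=\mathbb P(d_j=1\mid T_j=t)=\mathbb P(d_j=-1\mid T_j=-t),$$

where the second equality comes from the symmetrization. Set

$$\rho_j(y)=\frac1h\int_{y-2h}^{y-h}r_j(t)\,dt\quad\text{for }y\in[L_0,b],$$

and $\rho_j(y)=0$ elsewhere. Take $a^l$ and $\Gamma$ from Lemma A.2 and define

$$c_j^l=\min(a_j^l+2\varepsilon,\ b).$$

These cutoffs are nondecreasing in $l$, and $q(c^l)\le q(a^l+2\varepsilon)+\varepsilon$. By Lemma A.2,

$$\frac1n\sum_lq(c^l)\le\rho^*+4\varepsilon,\qquad\text{where }\rho^*=\mathbb E\max_{j\in\Gamma}\rho_j(|Y_j|). \tag{8}$$

Steps 2 and 3 show that $\rho^*\le\alpha+O(\varepsilon)$, which gives (1). Step 4 gives (2).

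**Step 2: the procedure makes many sign errors with probability about $\rho^*$.** Assign the indices independently and uniformly to $K$ groups. In each group select an index maximizing $\rho_j(|Y_j|)$, provided the maximum is positive. The selection depends only on $Y$ and the grouping, so it is independent of $(T,G,d)$.

Write $s_j=\operatorname{sgn}Y_j$. Call a selected index a *hit* if

$$s_jT_j\in[\,|Y_j|-2h,\ |Y_j|-h\,].$$

Let $N$ be the number of hits, let $N'$ be the number of hits with $d_j=s_j$, and put $\nu=Kp_0h\ge k/(3\varepsilon^4)$.

Given $Y$ and the grouping, a selected $j$ is counted in $N'$ with probability $(1+O(\varepsilon))\,p_0h\,\rho_j(|Y_j|)$. Each group is distributed as $\Gamma$, so

$$\mathbb EN'=(1+O(\varepsilon))\,\nu\rho^*.$$

Given $Y$, $G$ and the grouping, (6) shows that the $T_j$ are independent, with densities at most $p_0$. So $N$ is conditionally a sum of independent indicators with mean at most $\nu$. It follows that $\mathbb E(N-\nu)_+\le\sqrt\nu=O(\varepsilon^2)\nu$. Taking expectations in

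$$N'\le\varepsilon\nu+\nu\,I(N'\ge\varepsilon\nu)+(N-\nu)_+$$

gives $\mathbb P(N'\ge\varepsilon\nu)\ge\rho^*-O(\varepsilon)$.

When (7) holds, every index counted in $N'$ has $d_j\theta_j=s_jT_j-s_jZ_j\in[-5h/2,-h/2]$. Therefore

$$\mathbb P\Big(\#\{j:-3h\le d_j\theta_j<0\}\ge\frac{k}{3\varepsilon^3}\Big)\ \ge\ \rho^*-O(\varepsilon). \tag{9}$$

Under (S), the left side is at most $\alpha$, as required.

**Step 3: from sign errors to true nulls.** Assume (F). Write $Z=Z^\flat+\sqrt\lambda\,V$, with $Z^\flat\sim N(0,\Sigma-\lambda I)$ and $V\sim N(0,I)$ independent. Let $\phi_s$ denote the $N(0,s^2)$ density.

Introduce a second model $\mathbb P'$, in which only the prior changes. Given $W$, the $\theta_j$ are independent on the lattice $h\mathbb Z$, with probabilities proportional to $\phi_\tau(\theta_j-\sigma W_j)$. Put $s^2=\lambda\tau^2/(\lambda+\tau^2)\ge\lambda/2$. Completing the square gives

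$$\phi_\tau(x-\sigma W_j)\,\phi_{\sqrt\lambda}(T_j-Z_j^\flat-x)=\phi_{\sqrt{\tau^2+\lambda}}(T_j-Z^\flat_j-\sigma W_j)\,\phi_s(x-m_j), \tag{10}$$

where $m_j$ is a function of $(W_j,Z_j^\flat,T_j)$. For every $s'\ge s$ and every real $y$, Poisson summation gives

$$\Big|h\sum_{x\in h\mathbb Z}\phi_{s'}(x-y)-1\Big|\le2\sum_{i\ge1}e^{-2\pi^2i^2s^2/h^2}\le3e^{-\pi^2b^2/\varepsilon^2}\le\frac\varepsilon m. \tag{11}$$

By (10) and (11), the conditional densities of $T$ given $(W,Z^\flat)$ in the two models have ratio $1+O(\varepsilon)$. So the two laws of $\mathcal D=(W,Z^\flat,T,d)$ are within $O(\varepsilon)$ in total variation.

Given $\mathcal D$, the $\theta_j$ are independent in both models. Under $\mathbb P$ they are $N(m_j,s^2)$. Under $\mathbb P'$,

$$p'_j:=\mathbb P'(\theta_j=0\mid\mathcal D)\ge h\phi_s(m_j)/2.$$

We claim that

$$\mathbb P(|\theta_j|\le3h\mid\mathcal D)\le24p'_j+\varepsilon/m. \tag{12}$$

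Note that $h/s\le\sqrt2\,\varepsilon/b$ and $b>2$. If $|m_j|\le(b+1)s$, then for $|x|\le3h$,

$$\phi_s(x-m_j)\le e^{3h(b+1)/s}\phi_s(m_j)\le2\phi_s(m_j),$$

and integration gives (12). If $|m_j|>(b+1)s$, the left side of (12) is at most $\overline\Phi(b+1-3h/s)\le\overline\Phi(b)\le\varepsilon/m$.

Let $\Lambda=\sum_{j:d_j\ne0}p'_j$. On $\{\Lambda\le k/\varepsilon\}$, (12) and Markov's inequality show that the event in (9) has conditional $\mathbb P$-probability $O(\varepsilon^2)$.

On $\{\Lambda>k/\varepsilon\}$, the number of rejected true nulls under $\mathbb P'$ is conditionally a sum of independent indicators with mean $\Lambda$. By Chebyshev's inequality, it is at least $k$ with conditional probability at least $1-2\varepsilon$. Hence (F) implies $\mathbb P'(\Lambda>k/\varepsilon)\le\alpha/(1-2\varepsilon)$. Combining these facts with (9),

$$\rho^*\le\mathbb P(\Lambda>k/\varepsilon)+O(\varepsilon)\le\mathbb P'(\Lambda>k/\varepsilon)+O(\varepsilon)\le\alpha+O(\varepsilon).$$

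**Step 4: power.** Fix $j$ and $\xi\ge L$. If $\xi\ge2b$, then $\Phi(\xi-c_j^l)\ge\Phi(b)\ge1-\varepsilon$ and (2) holds. So assume $\xi<2b$.

Conditioning the Gaussian prior on $\theta_j=\xi$ gives a mixture of parameters allowed in the definition of $\pi_j(\xi)$. Under this mixture $T_j\sim N(\xi,1)$, and $\Phi(L_0-\xi)\le\varepsilon$. Therefore

$$\pi_j(\xi)\le\varepsilon+\Phi(\xi-b)+\mathbb P(d_j=1,\ L_0\le T_j\le b\mid\theta_j=\xi). \tag{13}$$

By (6), given $(T,G,d)$, the variable $\theta_j$ is normal with mean $T_j-G_j/\sqrt{1+\sigma^2}$ and variance $\sigma^2/(1+\sigma^2)$. Its conditional density $\psi$ at $\xi$ thus satisfies

$$|\psi-\phi(T_j-\xi)|=O\big((1+|G_j|)/\sigma\big).$$

Moreover, $\mathbb E(|G_j|\mid T_j=t)\le2$ for $|t|\le b$.

The vector $(T,\theta_j)$ is nondegenerate Gaussian, so Bayes' formula holds at every $\xi$. It expresses the last term of (13) as $\mathbb E[\psi\,I(d_j=1,\ L_0\le T_j\le b)]$ divided by the density of $\theta_j$ at $\xi$. Using the marginal densities from Step 1 and $b/\sigma\le\varepsilon$, this term equals

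$$\int_{L_0}^br_j(t)\,\phi(t-\xi)\,dt+O(\varepsilon).$$

Because $\phi$ is bounded and has bounded variation, replacing $r_j$ by $\rho_j$ changes the integral by $O(h)$. Replacing $\rho_j$ in turn by its average over each bin changes it by $O(\varepsilon)$. By the definition of $a_j^l$, the average over the bin containing $t$ is at most $\varepsilon+n^{-1}\#\{l:a_j^l\le t\}$. Substituting in (13),

$$\pi_j(\xi)\le\frac1n\sum_l\Phi\big(\xi-\min(a_j^l,b)\big)+O(\varepsilon)\le\frac1n\sum_l\Phi(\xi-c_j^l)+O(\varepsilon).\qquad\square$$

### Proof of Corollary 3.2

Take $c=c^l$ with $l=\lceil\delta n\rceil$. The cutoffs are ordered, so $l\,q(c^l)\le n(\alpha+\varepsilon)$. For the same reason, the left side of (2) is at most $(l-1)/n+\Phi(\xi-c_j^l)$. $\square$

### Proof of Theorem 3.3

Lotteries between two weighted tests give the lower bound. The function $\overline\Pi$ is concave and nondecreasing, with values in $[0,1]$. Theorem 3.1 and Jensen's inequality give

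$$\Pi^*\le\overline\Pi\big(\min(\alpha+\varepsilon,1)\big)+\varepsilon\le(1+\varepsilon/\alpha)\overline\Pi(\alpha)+\varepsilon.\qquad\square$$

### Proof of Theorem 3.4

Replace any cutoffs $c_j$ by $\max(c_j,\xi_*/2)+t$. This multiplies $\sum_j\overline\Phi(c_j)$ by at most $e^{-t\xi_*/2}$ and lowers average power by at most $t+\overline\Phi(\xi_*/2)$. So changing the Bonferroni budget by a factor $e^{o(\xi_*)}$ changes its optimal power by $o(1)$.

Fix a small $\eta>0$. If $q(c)\le1-\eta$, independence of the blocks shows that their exceedance probabilities sum to at most $\log(1/\eta)$. Hence $\sum_j2\overline\Phi(c_j)\le B\log(1/\eta)$, and the test has average power at most $\Pi_{\rm Bonf}+o(1)$.

Apply Theorem 3.1 with $\varepsilon\to0$ slowly enough that $L\le\xi_*$. By (1), at most a fraction $(\alpha+\varepsilon)/(1-\eta)$ of the $c^l$ have level above $1-\eta$. Letting $\eta\to0$ gives the upper bound.

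For the lower bound, use $c=0$ with probability $\alpha-\eta$, and otherwise use the optimal Bonferroni cutoffs for budget $\eta$. This lottery has level at most $\alpha$. Its power is $\alpha+(1-\alpha)\Pi_{\rm Bonf}-O(\eta)-o(1)$. $\square$

### Proof of Lemma 4.1

The function $\Psi$ is convex and is unchanged when a constant is added to all cutoffs. If $\min_jc_j=0$, then $\Psi(c)\ge\sum_j\mu_jc_j$. So a minimizer $c^\mu$ exists, and we may normalize it to have $\mathbb EM(c^\mu)=0$.

Ties have probability zero, so $\partial\Psi/\partial c_j=\mu_j-\mathbb P(J(c)=j)$. Thus $J(c^\mu)\sim\mu$, and $\Psi(c^\mu)=\mathbb E|Z_{J(c^\mu)}|\le\mathcal F(\mu)$.

Conversely, $|Z_J|\le c_J+M(c)$ for every coupling and every $c$. Hence $\mathcal F(\mu)\le\Psi(c)$. $\square$

### Proof of Theorem 4.2

Write $Z_j=\langle v_j,x\rangle$, with unit vectors $v_j$ and a standard normal vector $x$. Then $M(c)$ is 1-Lipschitz in $x$. Part 1 follows from concentration, with any $C\ge\sqrt{2\log(1/\alpha)}+|z_\beta|$. The cutoffs are positive because $c_j^\mu\ge\mathbb E|Z_j|$.

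For part 2, apply Corollary 3.2 with $\delta=\alpha+2\varepsilon$. It gives cutoffs $c$ with

$$\mathbb P(M(c)\le0)\ge\varepsilon/\delta\ge\varepsilon\qquad\text{and}\qquad\Phi(\xi_j-c_j)\ge1-\beta-\delta-\varepsilon=\varepsilon.$$

By concentration, the first inequality implies $\mathbb EM(c)\le\sqrt{2\log(1/\varepsilon)}$. The second implies $c_j\le\xi_j+z_\varepsilon$. Therefore

$$\mathcal F(\mu)\le\Psi(c)\le\sum_j\mu_j\xi_j+z_\varepsilon+\sqrt{2\log(1/\varepsilon)}.\qquad\square$$

### Proof of Theorem 4.3

The lower bound is $\mathcal F(\mu)\le\Psi(\tilde c)$.

For the upper bound, regard $\tilde J=J(\tilde c)$ and $\tilde M=M(\tilde c)$ as functions of the standard normal vector $x$. Let $x'$ have density $\mu_{\tilde J}/\tilde\mu_{\tilde J}$ with respect to the law of $x$. Its divergence from that law is $D=D(\mu\|\tilde\mu)$, and $J=\tilde J(x')$ has law $\mu$.

Couple $x$ and $x'$ so that $\mathbb E\|x-x'\|\le\sqrt{2D}$. Since $\tilde c_J=|\langle v_J,x'\rangle|-\tilde M(x')$ and $\tilde M$ is 1-Lipschitz,

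$$\sum_j\mu_j\tilde c_j\le\mathbb E|\langle v_J,x\rangle|-\mathbb E\tilde M(x)+2\sqrt{2D}\le\mathcal F(\mu)+2\sqrt{2D}.\qquad\square$$

## References

Anderson, T. W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. *Proc. Amer. Math. Soc.* **6** 170–176.

Dobriban, E., Fortney, K., Kim, S. K. and Owen, A. B. (2015). Optimal multiple testing under a Gaussian prior on the effect sizes. *Biometrika* **102** 753–766.

Eskin, E. (2008). Increasing power in association studies by using linkage disequilibrium structure and molecular function as prior information. *Genome Res.* **18** 653–660.

Fernique, X. (1976). Évaluations de processus gaussiens composés. In *Probability in Banach Spaces. Lecture Notes in Math.* **526** 67–83. Springer.

Fromont, M., Lerasle, M. and Reynaud-Bouret, P. (2016). Family-wise separation rates for multiple testing. *Ann. Statist.* **44** 2533–2563.

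Genovese, C. R., Roeder, K. and Wasserman, L. (2006). False discovery control with $p$-value weighting. *Biometrika* **93** 509–524.

Hall, P. and Jin, J. (2010). Innovated higher criticism for detecting sparse signals in correlated noise. *Ann. Statist.* **38** 1686–1732.

Holm, S. (1979). A simple sequentially rejective multiple test procedure. *Scand. J. Statist.* **6** 65–70.

Ignatiadis, N., Klaus, B., Zaugg, J. B. and Huber, W. (2016). Data-driven hypothesis weighting increases detection power in genome-scale multiple testing. *Nat. Methods* **13** 577–580.

Javanmard, A. and Montanari, A. (2014). Hypothesis testing in high-dimensional regression under the Gaussian random design model: Asymptotic theory. *IEEE Trans. Inform. Theory* **60** 6522–6554.

Ledoux, M. (2001). *The Concentration of Measure Phenomenon*. Amer. Math. Soc.

Lehmann, E. L., Romano, J. P. and Shaffer, J. P. (2005). On optimality of stepdown and stepup multiple test procedures. *Ann. Statist.* **33** 1084–1108.

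Li, L. and Dong, Y. (2026). Minimax regret and monotone optimality in multiple testing. arXiv:2611.03155.

Meinshausen, N., Maathuis, M. H. and Bühlmann, P. (2011). Asymptotic optimality of the Westfall–Young permutation procedure for multiple testing under dependence. *Ann. Statist.* **39** 3369–3391.

Micciancio, D. and Regev, O. (2007). Worst-case to average-case reductions based on Gaussian measures. *SIAM J. Comput.* **37** 267–302.

Roeder, K. and Wasserman, L. (2009). Genome-wide significance levels and weighted hypothesis testing. *Statist. Sci.* **24** 398–413.

Rosset, S., Heller, R., Painsky, A. and Aharoni, E. (2022). Optimal and maximin procedures for multiple testing problems. *J. R. Stat. Soc. Ser. B* **84** 1105–1128.

Rubin, D., Dudoit, S. and van der Laan, M. (2006). A method to increase the power of multiple testing procedures through sample splitting. *Stat. Appl. Genet. Mol. Biol.* **5**, Art. 19.

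Šidák, Z. (1967). Rectangular confidence regions for the means of multivariate normal distributions. *J. Amer. Statist. Assoc.* **62** 626–633.

Spjøtvoll, E. (1972). On the optimality of some multiple comparison procedures. *Ann. Math. Statist.* **43** 398–411.

Sun, W. and Cai, T. T. (2009). Large-scale multiple testing under dependence. *J. R. Stat. Soc. Ser. B* **71** 393–424.

Talagrand, M. (1996). Transportation cost for Gaussian and other product measures. *Geom. Funct. Anal.* **6** 587–600.

van Handel, R. (2025). On the subgaussian comparison theorem. arXiv:2512.18588.

Wei, Z. (2026). Uniform FDR consistency of the Benjamini–Hochberg procedure under Gaussian dependence. arXiv:2611.40273.
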